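\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[VRJP on nonamenable groups]{Speed and fluctuations of vertex-reinforced jump processes on nonamenable groups}
\author{Claude}
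\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vertex-reinforced jump process on the Cayley graph of a nonamenable group. Whatever the strength of the reinforcement, the process is either recurrent or leaves its starting point at a positive deterministic speed. If the group is hyperbolic or relatively hyperbolic, the distance from the starting point also satisfies a functional central limit theorem, with positive variance, in the whole transient phase.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Dc$ be a connected graph with finite degrees, and give each edge $\{x,y\}$ a weight $W_{xy}>0$. We write $x\sim y$ for neighbors. The vertex-reinforced jump process (VRJP) on $\Dc$ is the right-continuous process $\X=\{X_t,\,t\ge0\}$ which, given its past and $X_t=x$, jumps to $y\sim x$ at rate $W_{xy}L(y,t)$, where
\[
L(y,t):=1+\int_0^t\one_{\{X_r=y\}}\dd r .
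\]
Small weights mean strong reinforcement. For instance, let all weights equal $W$ and all degrees equal $D$. The first jump occurs after an exponential time $z$ of mean $1/(DW)$, and the second jump undoes it with probability $(1+z)/(D+z)$. This is typically close to $1$ for small $W$ and close to $1/D$ for large $W$.

We call $\X$ recurrent if a.s.\ every vertex is visited infinitely often, and transient if a.s.\ every vertex is visited finitely often. The model is due to Werner. For unit weights, Davis and Volkov \cite{DV02,DV04} proved recurrence on the integers and transience on the $b$-ary tree with $b\ge4$. For $b\ge3$, Collevecchio \cite{C09} proved that the distance from the root has a positive speed and obeys a central limit theorem, whose variance was allowed to vanish. Basdevant and Singh \cite{BS12} located the phase transition on Galton--Watson trees, which settled transience for $b=2$. Chen and Zeng \cite{CZ} studied the speed on those trees. These results rely on the fact that removing an edge disconnects a tree.

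On graphs with cycles the main tool is the representation of VRJP as a mixture of Markov processes, found by Sabot and Tarr\`es \cite{ST} and developed in \cite{STZ,SZ}. For small weights the process is recurrent on every graph of bounded degree \cite{ST,ACK}. For large weights on $\mathbb Z^d$, $d\ge3$, it is transient \cite{ST} and satisfies an invariance principle \cite{SZ}. Angel, Crawford and Kozma \cite{ACK} proved that the closely related edge-reinforced random walk has a transient phase on nonamenable graphs. Poudevigne \cite{P} showed that transience persists when the weights are increased. This leaves room for an intermediate regime, in which the process escapes but is slowed down by traps of its own making. We prove that on nonamenable groups there is no such regime.

Let $\Gamma$ be an infinite group with identity $o$, and let $\mathcal S\not\ni o$ be a finite symmetric generating set with $D$ elements. The Cayley graph $\Gc$ has edges $\{x,x\gamma\}$, with $x\in\Gamma$ and $\gamma\in\mathcal S$. Write $d$ for the graph distance and $|x|:=d(o,x)$. Unless we say otherwise, $\X$ is VRJP on $\Gc$ started at $o$, with all weights equal to $W$. Our main results are the following.

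\begin{theorem}\label{thm:speed}
Let $\Gamma$ be nonamenable and let $W>0$. Either $\X$ is recurrent, or there is a constant $v\in(0,\infty)$ such that
\[
\lim_{t\to\infty}\frac{|X_t|}{t}=v\qquad\text{a.s.}
\]
\end{theorem}

\begin{theorem}\label{thm:clt}
Let $\Gamma$ be a non-elementary hyperbolic or relatively hyperbolic group, and let $W$ be such that $\X$ is transient. There is a constant $\sigma\in(0,\infty)$ such that, as $N\to\infty$,
\[
\Big(\frac{|X_{Nt}|-vNt}{\sigma\sqrt N}\Big)_{t\ge0}\Longrightarrow\text{standard Brownian motion}
\]
in the Skorokhod topology.
\end{theorem}

The generating set is arbitrary in both statements. The process is transient for large $W$, by comparison with a nonamenable subtree (see \cite{BS97}), but the theorems make no assumption on the size of $W$. Theorem~\ref{thm:clt} covers the fundamental groups of hyperbolic manifolds of finite volume and all groups with infinitely many ends. In particular it covers regular trees of degree at least three. Some geometric hypothesis is natural here: already for simple random walk on the product of a tree with $\mathbb Z$, the fluctuations of the distance are not Gaussian. We do not determine the behavior of $v$ near the critical weight.

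The proofs have three steps. First we show that transience alone gives moments of all orders for the martingale limit $\psi$ of Sabot and Zeng. We use Poudevigne's convex comparison repeatedly along the trajectory: reinforcement only increases the weights, so a large set that is easy to leave at the start stays easy to leave. This step does not use nonamenability. The moment bound was proved on trees by Rapenne \cite{R}. On $\mathbb Z^d$ it is conjectured in \cite{BLPS}, and proved there for $d\ge4$ above the slab critical point.

Next we combine the environment seen from the particle with a Feynman--Kac estimate for a potential that changes sign. This gives Theorem~\ref{thm:speed}, in the spirit of the results of Benjamini, Lyons and Schramm \cite{BLS} on percolation clusters.

Finally, as in \cite{C09}, we cut the path into pieces. Subtrees are replaced by cones, as Ha\"\i ssinsky, Mathieu and M\"uller \cite{HMM} did for random walks on surface groups. The past of VRJP affects the jump rates along the whole boundary of a cone. We remove this influence by counting certain rejected jumps as failures, and the resulting pieces are exactly independent.

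\section{Preliminary definitions and properties}

Let $B_r:=\{x\colon|x|\le r\}$, so that $|B_r|\le(D+1)^r$, and let $T_R:=\inf\{t\colon|X_t|=R\}$. The letters $c$ and $C$ denote positive constants that may change from line to line. Nonamenability of $\Gamma$ is equivalent (see \cite[Chapter 6]{LP}) to the existence of $\lambda>0$ such that every finitely supported $f$ satisfies
\begin{equation}\label{gap}
\lambda\sum_xf_x^2\le\sum_{\{x,y\}}(f_x-f_y)^2 .
\end{equation}
Sums over $\{x,y\}$ always run over edges.

We build $\X$ from a Poisson point process $\Pi$ on $(0,\infty)\times\mathcal S\times(0,\infty)$, whose intensity is the product of Lebesgue, counting and Lebesgue measure. A point $(t,\gamma,h)$ has \emph{height} $h$ and \emph{proposes} the vertex $y=X_{t-}\gamma$. The process jumps to $y$ at time $t$ if $h\le WL(y,t)$. Since $L(y,t)\le1+t$, there is no explosion. Let $\Fc_t$ be generated by the points up to time $t$, and let $\theta_t\Pi$ consist of the later points, shifted back by $t$.

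A jump to a new vertex requires a point of height at most $W$. Such points arrive at rate $DW$, so
\begin{equation}\label{upper}
\limsup_{t\to\infty}|X_t|/t\le DW\qquad\text{a.s.}
\end{equation}

In the rest of this section $\Dc$ is a general weighted graph. We start with the familiar scaling property of VRJP.

\begin{lemma}[Restart principle]\label{restart}
Stop VRJP on $\Dc$ at a stopping time $\tau$, and let $l_x:=L(x,\tau)$. Consider the continuation of the process, with the time spent at each vertex $x$ divided by $l_x$. Given the past, on $\{\tau<\infty\}$, this is VRJP started at $X_\tau$ with weights $W_{xy}l_xl_y\ge W_{xy}$.
\end{lemma}

\begin{proof}
The new local times are $L'(x,\cdot)=L(x,\cdot)/l_x$, and they start from $1$. In the new time scale the rate from $x$ to $y$ is $l_xW_{xy}L(y,\cdot)=W_{xy}l_xl_yL'(y,\cdot)$.
\end{proof}

Set $A(t):=\sum_x(L(x,t)^2-1)$ and define $\Z$ by $Z_u:=X_{A^{-1}(u)}$. If $\ell(x,u)$ is the time spent by $\Z$ at $x$ up to time $u$, then $\ell(x,A(t))=L(x,t)^2-1$. Therefore
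\begin{equation}\label{clock}
A^{-1}(u)=\sum_x\big(\sqrt{1+\ell(x,u)}-1\big)\le u/2 .
\end{equation}
For a positive function $f$ on the vertices, let $P^f_x$ be the law of the Markov process that starts at $x$ and jumps from $y$ to $z\sim y$ at rate $W_{yz}f_z/(2f_y)$.

For $q>0$, let $Y_q$ have the inverse Gaussian density $\sqrt{q/(2\pi y^3)}\,e^{-q(y-1)^2/(2y)}$ on $(0,\infty)$. It has finite moments of all real orders, and for $F\ge0$ and $r\ge0$,
\begin{equation}\label{IG}
E\big[Y_qF(1/Y_q)\big]=E\big[F(Y_q)\big],\qquad E\big[e^{-rY_q}\big]=e^{q-\sqrt{q^2+2qr}} .
\end{equation}

By \cite{STZ,SZ} there is a positive random field $\beta=(\beta_x)$, whose law we denote by $\bP$, such that for finitely supported $r\ge0$
\[
\bE\Big[e^{-\frac12\sum_xr_x\beta_x}\Big]=\exp\Big(-\sum_{\{x,y\}}W_{xy}\big(\sqrt{(1+r_x)(1+r_y)}-1\big)\Big)\prod_x\frac1{\sqrt{1+r_x}} .
\]
(Our $\beta$ is twice theirs.) Put $(Hf)_x:=\beta_xf_x-\sum_{y\sim x}W_{xy}f_y$. Let $U$ be a finite proper subset of the vertices, and write $\beta_U$ for the restriction of $\beta$ to $U$. The restriction of $H$ to $U\times U$ is a.s.\ positive definite. We denote its inverse by $G^U$ and extend it by zero. There is a unique function $\psi^U$ with $\psi^U=1$ outside $U$ and $H\psi^U=0$ on $U$, and it is positive. We use the following known facts.

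\begin{proposition}\label{known}
Let $U$ be as above.
\begin{enumerate}
\item[i)] The restrictions of $\beta$ to two sets at distance at least $2$ are independent. The law of $\beta_U$ depends only on the weights inside $U$ and on the sums $\sum_{y\notin U}W_{xy}$, $x\in U$.
\item[ii)] If $U'\subset U$ and $x\in U\setminus U'$, then $\bE[\psi^U_x\mid\beta_{U'}]=1$.
\item[iii)] Fix $a\in U$. Let $\chi$ equal $0$ at $a$ and $1$ outside $U$, and solve $H\chi=0$ on $U\setminus\{a\}$. Set $\Theta:=\sum_{y\sim a}W_{ay}\chi_y$. Then $G^U(a,a)=\psi^U_a/\Theta$. Given $\beta_{U\setminus\{a\}}$, the variable $\psi^U_a$ is distributed as $Y_\Theta$.
\item[iv)] Until it leaves $U$, the process $\Z$ started at $x\in U$ has law $\bE\big[\psi^U_xP^{\psi^U}_x(\cdot)\big]$.
\item[v)] Suppose that $\Dc$ is finite and $U$ contains all vertices but one. If $F$ is convex, then $\bE[F(\psi^U_a)]$ is non-increasing in each weight.
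\item[vi)] On $\Gc$ with constant weights, a.s.\ $G^{B_n}$ increases to a finite limit $G$, and $\psi^n:=\psi^{B_n}$ converges pointwise to a solution $\psi$ of $H\psi=0$. The limit $\psi$ is a $\Gamma$-equivariant function of $\beta$. Either $\psi\equiv0$ a.s.\ and $\X$ is recurrent, or $\psi>0$ everywhere a.s.\ and $\X$ is transient.
\end{enumerate}
\end{proposition}

Part i) can be read from the Laplace transform. For ii) and iii) see \cite[Lemma 5 and Theorem 1]{SZ}, and for vi) see \cite[Theorem 1 and Proposition 3]{SZ}. Part v) is Poudevigne's comparison theorem \cite[Theorem 6 of the arXiv version]{P}. Part iv) is \cite[Theorem 2]{ST} on the graph in which $U^c$ is merged into one vertex. Indeed, the mixing field for the process started at the merged vertex is $\psi^U$, by \cite[Theorem 3]{STZ}. The explicit density in \cite{ST} shows that moving the starting point to $x$ multiplies the mixing measure by $\psi^U_x$.

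From now on we assume that $\X$ is transient on $\Gc$.

\section{$\psi$ has finite moments of all orders}

We proceed in two steps. We first show that if the variable $\Theta$ is large with high probability, then its lower tail decays like a high power. Then we show that transience makes $\Theta$ large once a big ball is merged into a single vertex.

Define
\[
\Phi(q):=E\big[e^{-Y_q}\big]-e^{-1}=e^{q-\sqrt{q^2+2q}}-e^{-1}.
\]
This function extends to a positive continuous function on $[0,\infty)$, and it is asymptotic to $1/(2eq)$ at infinity. Hence $K_0:=\sup_qe^{-q}/\Phi(q)$ is finite.

\begin{lemma}\label{tail}
Let $a\ne b$ be vertices of a finite connected weighted graph. Let $U$ consist of all vertices except $b$, and let $\Theta$ be as in Proposition~\ref{known} iii). For every integer $k\ge0$,
\[
\bP(\Theta\le2^{-k})\le e\,\big(K_0\,\bE[\Phi(\Theta)]\big)^k .
\]
\end{lemma}

\begin{proof}
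Start VRJP at $a$, and let $J$ be the value of $L(a,\cdot)$ when $b$ is hit. Then $J^2-1$ is the time spent by $\Z$ at $a$ before it hits $b$. Under $P^{\psi^U}_a$ this time is exponential with mean $2G^U(a,a)=2\psi^U_a/\Theta$, because the generator of the process killed at $b$ is $-\frac12(\psi^U)^{-1}H\psi^U$. Proposition~\ref{known} iii), iv) and \eqref{IG} give, for $t\ge1$,
\begin{equation}\label{J}
\PP(J>t)=\bE\Big[\psi^U_a\exp\Big(-\frac{(t^2-1)\Theta}{2\psi^U_a}\Big)\Big]=\bE\big[e^{-(t-1)\Theta}\big].
\end{equation}

On $\{J>2^k\}$, stop the process when $L(a,\cdot)$ reaches $2^k$. It is then at $a$ and has not visited $b$. By Lemma~\ref{restart}, its continuation is VRJP with larger weights, for which $J/2^k$ plays the role of $J$. Let $\bE'$ refer to these weights. By \eqref{J}, the conditional probability of $\{J>2^{k+1}\}$ is
\[
\bE'\big[e^{-\Theta}\big]\le K_0\Big(\bE'\big[e^{-\psi^U_a}\big]-e^{-1}\Big)\le K_0\Big(\bE\big[e^{-\psi^U_a}\big]-e^{-1}\Big)=K_0\,\bE[\Phi(\Theta)],
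\]
where the second inequality is Proposition~\ref{known} v). Thus $\PP(J>2^k)\le(K_0\bE[\Phi(\Theta)])^k$. On the other hand, \eqref{J} gives $\PP(J>2^k)\ge e^{-1}\bP(\Theta\le2^{-k})$.
\end{proof}

We return to $\Gc$. For $n>r$, let $\chi$ equal $0$ on $B_r$ and $1$ outside $B_n$, and solve $H\chi=0$ on $B_n\setminus B_r$. Set
\[
\eta_x:=W\sum_{y\sim x}\chi_y\quad(x\in B_r),\qquad\Theta_{r,n}:=\sum_{x\in B_r}\eta_x .
\]
These variables are functions of $\beta_{B_n\setminus B_r}$. Merge $B_r$ into a vertex $a$ and $B_n^c$ into a vertex $b$, deleting loops and adding the weights of parallel edges. By Proposition~\ref{known} i), the variable $\Theta$ of this finite graph has the law of $\Theta_{r,n}$. So Lemma~\ref{tail} applies to $\Theta_{r,n}$.

\begin{lemma}\label{large}
$\displaystyle\lim_{r\to\infty}\limsup_{n\to\infty}\bE[\Phi(\Theta_{r,n})]=0$.
\end{lemma}

\begin{proof}
Consider the network with conductances $c^n_{xy}:=W\psi^n_x\psi^n_y$ and energy form
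\[
\Ec_n(f,g):=\sum_{\{x,y\}}c^n_{xy}(f_x-f_y)(g_x-g_y).
\]
On $B_n$ its Laplacian is $\psi^nH\psi^n$. Hence $g^n_x:=G^{B_n}(o,x)/(\psi^n_o\psi^n_x)$ is its Green function with pole $o$ and zero boundary values. That is, $\Ec_n(g^n,f)=f_o$ for all $f$ vanishing outside $B_n$.

The function $f:=\chi/\psi^n$ is harmonic for this network on $B_n\setminus B_r$. It equals $0$ on $B_r$ and $1$ outside $B_n$, so $0\le\chi\le\psi^n$. Its energy is the total current into $B_r$:
\[
\Ec_n(f,f)=\sum_{x\in B_r}\sum_{y\sim x}c^n_{xy}f_y=\sum_{x\in B_r}\psi^n_x\eta_x .
\]
By Proposition~\ref{known} ii),
\begin{equation}\label{condmean}
\bE\big[\Ec_n(f,f)\mid\beta_{B_n\setminus B_r}\big]=\Theta_{r,n}.
\end{equation}

The energy of $g^n$ on the edges not contained in $B_r$ is
\[
e_{r,n}:=g^n_o-\sum_{\{x,y\}\subset B_r}c^n_{xy}(g^n_x-g^n_y)^2 .
\]
We have $\Ec_n(g^n,1-f)=1$, and $f$ is constant on $B_r$. The Cauchy--Schwarz inequality gives $\Ec_n(f,f)\ge1/e_{r,n}$.

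As $n\to\infty$, the variable $e_{r,n}$ converges a.s.\ to the same expression, call it $e_r$, formed from $c_{xy}:=W\psi_x\psi_y$ and $g_x:=G(o,x)/(\psi_o\psi_x)$. Since $H\psi=0$, the Green function of the network $c$ killed outside $B_n$ is $G^{B_n}(o,x)/(\psi_o\psi_x)$. So this network is transient and $g$ is its Green function, whose total energy is $g_o<\infty$ (see \cite[Chapter 2]{LP}). Therefore $e_r\to0$ a.s.

For $0<K<K'$, Markov's inequality and \eqref{condmean} give
\[
\bP(\Theta_{r,n}\le K)\le\bP(e_{r,n}\ge1/K')+K/K'.
\]
Let $n$, then $r$, and then $K'$ tend to infinity. We obtain $\lim_r\limsup_n\bP(\Theta_{r,n}\le K)=0$ for each $K$. The lemma follows because $\Phi$ is bounded and vanishes at infinity.
\end{proof}

\begin{theorem}\label{moments}
For every real $p$ we have $\sup_n\bE[(\psi^n_o)^p]<\infty$. Consequently $\bE[\psi_o^p]<\infty$, and $\psi^n_x\to\psi_x$ in $L^1$ for every $x$.
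\end{theorem}

\begin{proof}
Let $p>0$. By Lemma~\ref{large}, we can choose $r$ and $n_0$ so that $K_0\bE[\Phi(\Theta_{r,n})]\le2^{-2p-1}$ for $n\ge n_0$. Lemma~\ref{tail} then gives $\sup_{n\ge n_0}\bE[\Theta_{r,n}^{-2p}]<\infty$.

For $x\in B_r$ we have $\beta_x\psi^n_x=W\sum_{y\sim x}\psi^n_y$. This is at least $\eta_x$, and at least $W\psi^n_y$ for each neighbor $y$. Choose $x\in B_r$ with $\eta_x\ge\Theta_{r,n}/|B_r|$, and apply these inequalities along a geodesic from $o$ to $x$. We get
\[
\psi^n_o\ge\frac{\Theta_{r,n}}{W|B_r|}\prod_{z\in B_r}\min\Big(1,\frac W{\beta_z}\Big).
\]
Proposition~\ref{known} iii) with $U=\{z\}$ shows that $\beta_z$ is distributed as $DW/Y_{DW}$, so it has all moments. By H\"older's inequality, $\sup_{n\ge n_0}\bE[(\psi^n_o)^{-p}]<\infty$. The finitely many remaining $n$ are covered by the same argument along a path from $o$ to $B_n^c$.

By Proposition~\ref{known} iii) and \eqref{IG}, $\bE[(\psi^n_o)^{p+1}]=\bE[(\psi^n_o)^{-p}]$. This bounds the positive moments, and Fatou's lemma bounds those of $\psi_o$. Finally, for $n\ge|x|$ the ratio $\psi^n_x/\psi^n_o$ is at most a fixed product of variables $\beta_z/W$. So $(\psi^n_x)_n$ is bounded in $L^2$, and it converges in $L^1$.
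\end{proof}

\section{The speed is positive}

In the rest of the paper $\Gamma$ is nonamenable.

\begin{proposition}\label{rep}
The process $\Z$ started at $x$ has law $\bE[\psi_xP^\psi_x(\cdot)]$.
\end{proposition}

\begin{proof}
Fix a path $x=x_0,\dots,x_k$ and $k$ jump times in $[0,u]$. For large $n$, Proposition~\ref{known} iv) shows that the density of this trajectory is
\[
\bE\Big[\psi^n_{x_k}(W/2)^k\exp\Big(-\tfrac12\sum_y\beta_y\,\ell(y,u)\Big)\Big].
\]
Here we used that the ratios in the jump rates telescope, and that the total jump rate at $y$ is $\beta_y/2$. By Theorem~\ref{moments} we may replace $\psi^n$ by $\psi$, which gives the density under $\bE[\psi_xP^\psi_x(\cdot)]$. Since $\Z$ does not explode and $\bE[\psi_x]=1$, the Markov process a.s.\ does not explode either, and the two laws agree.
\end{proof}

In this section $\PP$ is the joint law $\psi_o\,\bP(\mathrm d\beta)P^\psi_o(\mathrm d\Z)$. Define the equivalent probability measure
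\[
\QQ:=\frac{\psi_o^2}{\bE[\psi_o^2]}\,\bP(\mathrm d\beta)P^\psi_o(\mathrm d\Z).
\]
By the Cauchy--Schwarz inequality, every event $E$ satisfies
\begin{equation}\label{PQ}
\PP(E)\le\big(\bE[\psi_o^2]\,\QQ(E)\big)^{1/2}.
\end{equation}
Given $\beta$, the process $\Z$ is irreducible and reversible with respect to $(\psi_x^2)$. The law $\bP$ is $\Gamma$-invariant, and it is ergodic by Proposition~\ref{known} i). It is standard (see \cite[Section 4]{DFGW} and \cite[Section 4]{AL}) that under $\QQ$ the environment seen from the particle, $(\beta_{Z_ux})_{x\in\Gamma}$, together with the increments of $\Z$, is then stationary and ergodic in $u$.

For $M>1$, call a vertex $x$ \emph{bad} if $\psi_y\notin[1/M,M]$ for some $y$ with $d(x,y)\le1$. Define
\[
V_M(x):=\frac W{2M^2\psi_x^2}\Big(\lambda-2D\,\one_{\{x\text{ is bad}\}}\Big).
\]

\begin{lemma}\label{FK}
For all $u,r\ge0$ and all real $\vartheta$,
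\[
\PP\Big(|Z_u|\le r,\ \int_0^uV_M(Z_w)\dd w\ge\vartheta\Big)\le e^{-\vartheta}\big((D+1)^r\,\bE[\psi_o^2]\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
If $\psi_x\psi_y<M^{-2}$ for an edge $\{x,y\}$, then both endpoints are bad. So \eqref{gap} gives, for finitely supported $f$,
\[
\lambda\sum_xf_x^2\le M^2\sum_{\{x,y\}}\psi_x\psi_y(f_x-f_y)^2+2D\sum_{x\text{ bad}}f_x^2 .
\]
Let $\mathcal L$ be the generator of $P^\psi$, and let $\langle f,g\rangle:=\sum_x\psi_x^2f_xg_x$. Since
\[
\langle f,-\mathcal Lf\rangle=\frac W2\sum_{\{x,y\}}\psi_x\psi_y(f_x-f_y)^2,
\]
the previous inequality says that $\langle f,(\mathcal L+V_M)f\rangle\le0$. Hence, on any finite set with zero boundary values, the self-adjoint operator $\mathcal L+V_M$ generates a contraction semigroup. Apply the Feynman--Kac formula there, and let the finite set increase to $\Gamma$. We obtain
\[
\psi_o^2\,E^\psi_o\Big[e^{\int_0^uV_M(Z_w)\dd w}\one_{\{Z_u\in B_r\}}\Big]\le\langle\one_o,\one_o\rangle^{1/2}\langle\one_{B_r},\one_{B_r}\rangle^{1/2}=\psi_o\Big(\sum_{x\in B_r}\psi_x^2\Big)^{1/2}.
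\]
Divide by $\psi_o$, integrate with respect to $\bP$, and use the inequalities of Jensen and Markov.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
By Proposition~\ref{known} vi), if $\X$ is not recurrent then our standing assumption of transience holds. Under $\QQ$ the mean number of jumps per unit time is $W\sum_{y\sim o}\bE[\psi_o\psi_y]/(2\bE[\psi_o^2])$, which is finite. The distance travelled in a time interval is subadditive. So is the sum in \eqref{clock}, because $\ell\mapsto\sqrt{1+\ell}-1$ is subadditive. Kingman's theorem gives finite constants $v_1,v_2\ge0$ such that
\[
|Z_u|/u\to v_1,\qquad A^{-1}(u)/u\to v_2\qquad\text{a.s.}
\]

Fix $M$ so large that $2D\,\bP(o\text{ is bad})<\lambda$. Then $V_M(o)$ is $\QQ$-integrable, and its mean is
\[
2\vartheta_0:=\frac{W\big(\lambda-2D\,\bP(o\text{ is bad})\big)}{2M^2\,\bE[\psi_o^2]}>0 .
\]
By the ergodic theorem, a.s.\ $\int_0^nV_M(Z_w)\dd w\ge\vartheta_0n$ for all large $n$. Let $c:=\vartheta_0/\log(D+1)$. Lemma~\ref{FK} with $u=n$, $r=cn$ and $\vartheta=\vartheta_0n$ gives a bound that is summable in $n$. By the Borel--Cantelli lemma, $v_1\ge c>0$.

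Since $Z_u=X_{A^{-1}(u)}$, inequality \eqref{upper} implies $v_1\le DWv_2$. Thus $v_2>0$, and $|X_t|/t\to v:=v_1/v_2\in(0,\infty)$ a.s.
\end{proof}

The central limit theorem needs a quantitative estimate. Call a sequence of events $E_R$ \emph{negligible} if $\PP(E_R)=O(R^{-p})$ for every $p$, and \emph{overwhelming} if the complements are negligible.

\begin{proposition}\label{quant}
Fix $\rho\in(0,1)$, and give each edge $\{x,y\}$ the length $\rho^{\min(|x|,|y|)}$. The following event is overwhelming in $R$: we have $T_R\le R^2$, we have $|X_t|\ge R^{1/3}$ for all $t\ge T_R$, and the total length of all jumps after $T_R$ is at most $\exp(-R^{1/3})$.
\end{proposition}

\begin{proof}
For an integer $k\ge2$, take $M=k^{1/32}$. By stationarity, the $\QQ$-probability that $\Z$ visits a bad vertex by time $k+1$ is at most
\[
\frac1{\bE[\psi_o^2]}\Big(\bE\big[\psi_o^2\one_{\{o\text{ is bad}\}}\big]+(k+1)\frac W2\sum_{y\sim o}\bE\big[\psi_o\psi_y\one_{\{y\text{ is bad}\}}\big]\Big).
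\]
By Theorem~\ref{moments}, this is $O(k^{-p})$ for every $p$. By \eqref{PQ} the event is negligible.

At a vertex that is not bad, $V_M\ge\frac12W\lambda k^{-1/8}$ and the jump rate is at most $\frac12DWk^{1/16}$. Lemma~\ref{FK} and the tail of the Poisson distribution now show that
\[
E_k:=\big\{|Z_k|\ge2k^{3/4}\big\}\cap\bigcap_{j=0}^k\big\{\Z\text{ jumps at most $\sqrt k$ times in }[j,j+1]\big\}
\]
is overwhelming in $k$. Put $n:=\lfloor\sqrt R\rfloor$. Then $\bigcap_{k\ge n}E_k$ is overwhelming in $R$. Suppose that it occurs and that $R$ is large.

There are at most $n^{3/2}<R$ jumps by time $n$, so $A(T_R)>n$. For $k\ge n$ and $u\in[k,k+1]$ we have $|Z_u|\ge k^{3/4}\ge R^{1/3}$. The jumps after time $n$ therefore have total length at most $\sum_{k\ge n}\sqrt k\,\rho^{k^{3/4}}\le\exp(-R^{1/3})$. Finally $|Z_{R^2}|\ge R$, and \eqref{clock} gives $T_R\le R^2$.
\end{proof}

\section{The first cut time has finite moments of all orders}

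The edge lengths of Proposition~\ref{quant} define a path metric $\delta$ on $\Gamma$, called the Floyd metric. The points added by completing $(\Gamma,\delta)$ form the Floyd boundary $\partial\Gamma$. Left multiplication by $g$ changes distances by a factor of at most $\rho^{-|g|}$, so it extends to a homeomorphism of the completion. From now on we assume that $\rho$ can be, and has been, chosen so that
\begin{equation}\label{F}
\text{no point of $\partial\Gamma$ is fixed by all of $\Gamma$.}
\end{equation}

The groups in Theorem~\ref{thm:clt} contain free subgroups of rank two, so they are nonamenable. They also satisfy \eqref{F}. Indeed, Gerasimov \cite{G} proved that for some $\rho\in(0,1)$ there is a continuous equivariant map from $\partial\Gamma$ to the Bowditch boundary (the Gromov boundary in the hyperbolic case), where a non-elementary group has no global fixed point. Nonamenability and \eqref{F} are the only properties of $\Gamma$ that we use.

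The next lemma is due to Karlsson \cite{K}.

\begin{lemma}\label{karlsson}
For each $\eps>0$ there is $R(\eps)$ with the following property. If $x,y\in\Gamma$ and $\delta(x,y)\ge\eps$, then every geodesic of $\Gc$ from $x$ to $y$ meets $B_{R(\eps)}$.
\end{lemma}

\begin{proof}
Let $m$ be a vertex of the geodesic closest to $o$, and let $r=|m|$. A vertex $j$ steps from $m$ along the geodesic has distance at least $\max(r,j-r)$ from $o$. Hence $\delta(x,y)\le2\sum_{j\ge0}\rho^{\max(r,j-r)}$, and this tends to $0$ as $r\to\infty$.
\end{proof}

By Proposition~\ref{quant}, $X_t$ converges a.s.\ to a point $X_\infty\in\partial\Gamma$. We now construct the cone $\Lambda$, whose translates take the place of subtrees.

\begin{lemma}\label{cone}
There are a set $\Lambda\subset\Gamma$, a function $\varphi$ on $\Gamma\cup\partial\Gamma$, an integer $\kappa$ and constants $s,C_0>0$ with the following properties, where $\Lambda^+:=\{x\in\Gamma\colon\varphi(x)<2s\}$.
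\begin{enumerate}
\item[i)] $|\varphi(x)-\varphi(y)|\le C_0\delta(x,y)$. Moreover $o\in\Lambda\subset\{\varphi<s\}$, and only finitely many vertices with $\varphi<s$ lie outside $\Lambda$.
\item[ii)] $\PP(|\varphi(X_\infty)-s|\le\eps)\le C_0\eps$ for all $\eps>0$.
\item[iii)] With positive probability, $\X$ never leaves $\Lambda$ and spends a finite total time at vertices that have a neighbor outside $\Lambda$.
\item[iv)] From each vertex $z$ there is a path $\pi(z)$ of at most $\kappa$ steps whose endpoint $g$ satisfies the following. The path enters $g\Lambda$ only at its last step, $|y|\ge|z|$ for all $y\in g\Lambda$, and $\delta(g,y)\le C_0\rho^{|z|}$ for all $y\in g\Lambda^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\xi$ in the support of the law of $X_\infty$. By \eqref{F} there is $w\in\Gamma$ with $w\xi\ne\xi$. For all small $s$, the ball $O:=\{\delta(\cdot,\xi)<3s\}$ is disjoint from $wO$. Monotone functions are differentiable almost everywhere and $\Gamma$ is countable. So we can also require that, for every $a\in\Gamma$, the distribution function of $\delta(aX_\infty,\xi)$ has a finite derivative at $s$. Fix such an $s$, and an integer $K\ge|w|+2R(s)$ with $\rho^K/(1-\rho)<s/2$.

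With positive probability $\X$ eventually stays in
\[
\Lambda_0:=\{x\in\Gamma\colon\delta(x,\xi)<s/2,\ |x|\ge K+3\}.
\]
By Proposition~\ref{rep} and the Markov property, there is a deterministic $x_0\in\Lambda_0$ such that $P^\psi_{x_0}(\Z\text{ never leaves }\Lambda_0)>0$ with positive $\bP$-probability. Fix a geodesic from $o$ to $x_0$, and let $a$ be its vertex with $|a|=K+1$. Define
\[
\widehat\Lambda:=\{a\}\cup\{x\in\Gamma\colon\delta(x,\xi)<s,\ |x|\ge K+2\},\qquad\Lambda:=a^{-1}\widehat\Lambda,\qquad\varphi(x):=\delta(ax,\xi).
\]
The part of the geodesic from $a$ to $x_0$ has Floyd length less than $s/2$. Hence it lies in $\widehat\Lambda$, and $\delta(a,\xi)<s$. Properties i) and ii) follow, for $C_0$ large enough.

By Proposition~\ref{rep}, VRJP started at $a$ has positive probability of following the geodesic to $x_0$ and then staying in $\Lambda_0$. All neighbors of $\Lambda_0$ belong to $\widehat\Lambda$. Translating by $a^{-1}$ gives iii).

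To prove iv), note that $z^{-1}$ lies outside one of $O$ and $wO$. So we can choose $h\in\{z,zw\}$ with $h^{-1}\notin O$. Put $g:=ha$. Let $\pi(z)$ be a geodesic from $z$ to $h$ followed by a geodesic from $h$ to $g$. It has at most $\kappa:=2K+1$ steps. All its vertices but the last are within distance $K$ of $h$, and hence lie outside $g\Lambda=h\widehat\Lambda$.

Now let $y\in g\Lambda^+$, that is, $y=hx$ with $\delta(x,\xi)<2s$. Then $\delta(h^{-1},x)\ge s$. Apply Lemma~\ref{karlsson} and translate by $h$: a geodesic from $o$ to $y$ contains a vertex $m$ with $d(m,h)\le R(s)$. Therefore
\[
|y|\ge|h|+|x|-2R(s).
\]
If $y\in g\Lambda$, then $|x|\ge K+1$ and the right side exceeds $|z|$. Following the same geodesic from $m$ to $y$ gives $\delta(m,y)\le\rho^{|m|}/(1-\rho)$. Both $m$ and $g$ are at bounded graph distance from $z$, so $\delta(g,y)\le C\rho^{|z|}$.
\end{proof}

Define
\[
\zeta:=\inf\{t\colon\text{a point of height at most $2W$ proposes a vertex outside $\Lambda$ at time }t\}
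\]
and $\Cc:=\{\zeta=\infty\}$. Before $\zeta$ the process stays in $\Lambda$. As long as it has not left $\Lambda$, the proposals out of $\Lambda$ with heights in $(W,2W]$ are rejected, and they arrive at rate $W$ along each boundary edge. If $b(x)$ counts the neighbors of $x$ outside $\Lambda$, then
\begin{equation}\label{Cpos}
\PP(\Cc)=\EE\Big[\exp\Big(-W\int_0^\infty b(X_t)\dd t\Big);\ \X\text{ never leaves }\Lambda\Big]>0
\end{equation}
by Lemma~\ref{cone} iii).

\begin{definition}
Let $t>0$ and $g=X_t$. The time $t$ is \emph{fresh} if $\X$ has not visited $g\Lambda$ before $t$, and $L(y,t)\le2$ for every neighbor $y$ of $g\Lambda$. A fresh time is \emph{nested} if, in addition, $g\Lambda^+\subset\Lambda\setminus\{o\}$.
\end{definition}

A fresh time is the time of a first visit, since $o\in\Lambda$. Its key property is that
\begin{equation}\label{couple}
X_{t+r}=g\,X_r(\theta_t\Pi)\qquad\text{for }0\le r<\zeta(\theta_t\Pi),
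\end{equation}
where $X_r(\theta_t\Pi)$ is the process built from the shifted points, starting at $o$ with all local times equal to $1$. This follows by induction over the points. The local times of the two processes agree inside the cone, so a proposal inside the cone is accepted by both or by neither. Before $\zeta(\theta_t\Pi)$, a proposal outside the cone has height greater than $2W$, so both reject it.

The next definition follows the recursion of Sznitman and Zerner \cite{SzZ}.

\begin{definition}
Set $\omega_0:=0$. For $k\ge1$, let $\alpha_k$ be the first nested time after $\omega_{k-1}$, and let $\omega_k:=\alpha_k+\zeta(\theta_{\alpha_k}\Pi)$. Once one of these times is infinite, so are all later ones. If $\alpha_k<\infty$ we say that a $k$-th \emph{attempt} is made, and that it \emph{succeeds} if $\omega_k=\infty$. The \emph{first cut time} $\tau$ is the starting time of the successful attempt, and $\tau=\infty$ if there is none. Define $\tau^*$ in the same way, with fresh times in place of nested times.
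\end{definition}

All $\alpha_k$ and $\omega_k$ are stopping times. Given the past, each attempt succeeds with probability $\PP(\Cc)$. To bound $\tau$ we show that attempts begin often, and that failures are discovered quickly.

Let $\kappa':=2\kappa+3$. Call a fresh time $t$ \emph{$j$-good} if $T_j<t<T_{j+\kappa'}$ and $\delta(X_t,y)\le C_0\rho^j$ for all $y\in X_t\Lambda^+$.

\begin{lemma}\label{steer}
There is $c_1>0$ such that, for all $j$, a.s.
\[
\PP(\text{there is a $j$-good time}\mid\Fc_{T_j})\ge c_1 .
\]
\end{lemma}

\begin{proof}
Let $r:=j+\kappa+2$, and let $\Omega$ be the union of the paths $\pi(z)$ with $|z|\ge r$. Then
\[
\{|x|\ge r\}\subset\Omega\subset\{|x|\ge j+2\}.
\]
At time $T_j$, neither $\Omega$ nor its neighbors have been visited. From any neighbor of $\Omega$ the process enters $\Omega$ at rate at least $W$. So with conditional probability at least $1-e^{-W/2}$, it spends a total time of at most $1/2$ at these neighbors before it enters $\Omega$. Suppose that this happens.

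The entrance vertex lies in $B_r$ and belongs to some $\pi(z)$ with $|z|\ge r$. Ask that the process now follow the rest of $\pi(z)$, taking at most $1/(2\kappa)$ units of time per step. Meanwhile all vertices of $\Omega$ and their neighbors have $L\le2$. The total jump rate is therefore at most $2DW$, and each required jump has rate at least $W$. So our request has conditional probability at least
\[
\Big(\int_0^{1/(2\kappa)}We^{-2DWt}\dd t\Big)^{\kappa}>0 .
\]
The process then reaches the endpoint $g$ of $\pi(z)$ without leaving $B_{r+\kappa}$. By Lemma~\ref{cone} iv), $g\Lambda$ is contained in $\Omega$ and has not been visited earlier. The arrival time is fresh, and the last assertion of iv) shows that it is $j$-good.
\end{proof}

\begin{lemma}\label{late}
There are overwhelming events $F_R$ such that, for large $R$,
\begin{enumerate}
\item[i)] $F_R$ is disjoint from $\{T_R<\zeta<\infty\}$;
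\item[ii)] on $F_R\cap\Cc$, every $j$-good time with $j\ge R$ is nested.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eps_R:=\exp(-R^{1/4})$. Let $F_R$ be the intersection of the event in Proposition~\ref{quant} with $\{|\varphi(X_\infty)-s|>2\eps_R\}$. It is overwhelming by Lemma~\ref{cone} ii). On $F_R$, for large $R$,
\[
\sup_{t\ge T_R}|\varphi(X_t)-\varphi(X_\infty)|\le C_0\exp(-R^{1/3})\le\eps_R .
\]
If $\varphi(X_\infty)>s$, then $X_{T_R}\notin\Lambda$, so $\zeta\le T_R$ and there is nothing to prove.

Otherwise $\varphi(X_t)\le s-\eps_R$ and $|X_t|\ge R^{1/3}$ for all $t\ge T_R$. A neighbor of such an $X_t$ is at Floyd distance at most $\rho^{R^{1/3}-1}$ from it. By Lemma~\ref{cone} i), that neighbor lies in $\Lambda$ when $R$ is large. No vertex outside $\Lambda$ is proposed after $T_R$, and i) follows.

If $t$ is $j$-good with $j\ge R$, then every $y\in X_t\Lambda^+$ satisfies $\varphi(y)\le s-\eps_R+C_0^2\rho^R<s$. It remains to exclude that $y$ belongs to the finite set consisting of $o$ and the vertices outside $\Lambda$ with $\varphi<s$. For large $R$ the vertex $X_t$ is not in this set. A member $y$ of the set would then satisfy $\delta(X_t,y)\ge\rho^{|y|}>C_0\rho^R$, a contradiction.
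\end{proof}

\begin{theorem}\label{cut}
We have $\tau^*<\infty$ a.s. For every $p>0$,
\[
\EE\Big[\tau^p+\sup_{t\le\tau}|X_t|^p\ \Big|\ \Cc\Big]<\infty .
\]
\end{theorem}

\begin{proof}
Let $m:=\lfloor\sqrt R\rfloor$. The following events are overwhelming in $R$.
\begin{enumerate}
\item[a)] At most $R^{1/4}$ attempts are made. Indeed, $\PP(\alpha_{k+1}<\infty)\le(1-\PP(\Cc))^k$.
\item[b)] No attempt has shifted configuration $\theta_{\alpha_k}\Pi$ in $\{T_m<\zeta<\infty\}$. The complement has probability at most $\PP(T_m<\zeta<\infty)/\PP(\Cc)$, and Lemma~\ref{late} i) applies.
\item[c)] For every integer $i\in[R,2R]$, the interval $(T_i,T_{i+m})$ contains a $j$-good time with $j\ge i$. For each $i$, apply Lemma~\ref{steer} successively at $j=i,i+\kappa',\dots$. The failure probability is at most $(1-c_1)^{\lfloor m/\kappa'\rfloor}$.
\item[d)] $F_R$ occurs and $T_{3R}\le9R^2$.
\end{enumerate}

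Suppose that these events and $\Cc$ occur, and that $R$ is large. When $\omega_k<\infty$, define
\[
i_k:=\max\Big(R,\ 1+\max_{t\le\omega_k}|X_t|\Big),
\]
so that $i_0=R$ and $\omega_k<T_{i_k}$. If $i_k\le2R$, then c) and Lemma~\ref{late} ii) give $\alpha_{k+1}<T_{i_k+m}$. If that attempt fails, then by b) and \eqref{couple} the process stays within distance $m+1$ of $X_{\alpha_{k+1}}$ during $[\alpha_{k+1},\omega_{k+1}]$. Hence $i_{k+1}\le i_k+2m+2$.

Since $R+R^{1/4}(2m+2)\le2R$, this induction applies to every attempt allowed by a). Each failure is followed by a new attempt, so one of the attempts succeeds. It starts before $T_{3R}\le9R^2$. We have shown that
\[
\Cc\cap\Big\{\tau>9R^2\ \text{ or }\ \sup_{t\le\tau}|X_t|>3R\Big\}
\]
is negligible. Together with \eqref{Cpos}, this gives the moment bound.

For $\tau^*$ the good times need not be nested. The same argument then works without assuming $\Cc$, and shows that $\{\tau^*>9R^2\}$ is negligible.
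\end{proof}

\section{Splitting the path into independent pieces}

Define the cut times and the cut points by
\[
\tau_0:=\tau^*,\qquad\tau_{n+1}:=\tau_n+\tau(\theta_{\tau_n}\Pi),\qquad x_n:=X_{\tau_n}.
\]
For $n\ge1$, the $n$-th piece of the path is
\[
\Upsilon_n:=\Big(\tau_n-\tau_{n-1},\ \big(x_{n-1}^{-1}X_{\tau_{n-1}+t}\big)_{0\le t\le\tau_n-\tau_{n-1}}\Big).
\]

\begin{lemma}\label{iid}
The pieces $\Upsilon_n$, $n\ge1$, are independent. Each has the law of $(\tau,(X_t)_{t\le\tau})$ under $\PP(\cdot\mid\Cc)$.
\end{lemma}

\begin{proof}
Suppose that $\alpha_k<\infty$ and $\theta_{\alpha_k}\Pi\in\Cc$. By \eqref{couple}, every later point of height at most $2W$ proposes a vertex of $X_{\alpha_k}\Lambda$. This set is contained in $\Lambda$, because $\alpha_k$ is nested. Hence
\[
\Cc\cap\{\tau=\alpha_k<\infty\}=\{\alpha_k<\infty,\ \alpha_k<\zeta\}\cap\{\theta_{\alpha_k}\Pi\in\Cc\},
\]
and the first event on the right belongs to $\Fc_{\alpha_k}$. Let $F$ and $F'$ be bounded and measurable. By the strong Markov property of $\Pi$,
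\begin{multline*}
\EE\big[F(\tau,(X_t)_{t\le\tau})\,F'(\theta_\tau\Pi);\ \Cc\big]\\
=\EE[F'(\Pi);\ \Cc]\sum_{k\ge1}\EE\big[F(\alpha_k,(X_t)_{t\le\alpha_k});\ \alpha_k<\infty,\ \alpha_k<\zeta\big].
\end{multline*}
Compare this with the case $F'=1$. Under $\PP(\cdot\mid\Cc)$, the configuration $\theta_\tau\Pi$ is independent of $(\tau,(X_t)_{t\le\tau})$ and again has law $\PP(\cdot\mid\Cc)$.

The same computation, without the restriction to $\Cc$ on the left, shows that under $\PP$ the configuration $\theta_{\tau^*}\Pi$ has law $\PP(\cdot\mid\Cc)$. Finally, \eqref{couple} and induction give $X_{\tau_n+t}=x_nX_t(\theta_{\tau_n}\Pi)$ for all $n$ and $t$. The lemma follows by iteration.
\end{proof}

On a tree the lengths of the pieces would add up exactly. Here they do so up to a bounded error.

\begin{lemma}\label{align}
There is $K_1$ such that a.s., for all $0\le i<j<k$,
\[
0\le d(x_i,x_j)+d(x_j,x_k)-d(x_i,x_k)\le K_1 .
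\]
\end{lemma}

\begin{proof}
By the definition of a nested time, $x_{n+1}\Lambda^+\subset x_n(\Lambda\setminus\{o\})$ for $n\ge0$. Since $o\in\Lambda\subset\Lambda^+$, iteration gives $x_k\in x_j\Lambda$ and $x_i\notin x_j\Lambda^+$. Thus $\varphi(x_j^{-1}x_k)<s$ and $\varphi(x_j^{-1}x_i)\ge2s$, so that $\delta(x_j^{-1}x_i,x_j^{-1}x_k)\ge s/C_0$. By Lemma~\ref{karlsson}, a geodesic from $x_i$ to $x_k$ passes within distance $R(s/C_0)$ of $x_j$. Take $K_1:=2R(s/C_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $\bar\tau:=\EE[\tau\mid\Cc]\in(0,\infty)$, so that $\tau_n/n\to\bar\tau$ a.s. For $0\le i\le j$ put
\[
Q(i,j):=d(x_i,x_j)-v(\tau_j-\tau_i).
\]
This is a function of $\Upsilon_{i+1},\dots,\Upsilon_j$. By Theorem~\ref{cut} and Lemmas~\ref{iid} and~\ref{align}, it satisfies the hypotheses of Theorem~\ref{array} in the Appendix. Theorem~\ref{thm:speed} gives $Q(0,n)/n\to0$ a.s., so the constant $\mu$ there is zero. Therefore $Q(0,\lfloor Nt\rfloor)/\sqrt N$ converges in law to $\sigma_*$ times a standard Brownian motion, where
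\[
\sigma_*^2=\lim_{k\to\infty}2^{-k}\Var Q(0,2^k).
\]

Next we show that $\sigma_*>0$. Given the increments $x_{i-1}^{-1}x_i$, $1\le i\le n$, the distance $d(x_0,x_n)$ is determined and the durations of the pieces are independent. Hence
\[
\Var Q(0,n)\ge n\,v^2\,\EE\big[\Var(\tau_1-\tau_0\mid x_0^{-1}x_1)\big].
\]
The law of $\tau_1-\tau_0$ has no atoms, because $\tau$ is the time of a point of $\Pi$ of height at most $W$. The increment $x_0^{-1}x_1$ takes countably many values, so the conditional laws have no atoms either. The expectation on the right is therefore positive.

It remains to pass to continuous time. For $t\ge\tau_0$, let $n(t)$ be the largest $n$ with $\tau_n\le t$. Then $n(t)/t\to1/\bar\tau$ a.s., and for $n=n(t)$,
\[
\big||X_t|-vt-Q(0,n)\big|\le|x_0|+v\tau_0+v(\tau_{n+1}-\tau_n)+\sup_{\tau_n\le r\le\tau_{n+1}}d(x_n,X_r).
\]
By Theorem~\ref{cut} and Lemma~\ref{iid}, the maximum of the right side over $n\le CN$ is a.s.\ $o(\sqrt N)$, for every $C$. The finite interval $[0,\tau_0]$ does not affect the limit. The random change of time lemma \cite[Section 14]{B} now proves the theorem, with $\sigma^2=\sigma_*^2/\bar\tau$.
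\end{proof}

\section{Appendix}

Mathieu and Sisto \cite{MS} proved a central limit theorem for arrays that are additive up to a controlled error. We need a functional version when the error is bounded, and we include its short proof.

\begin{theorem}\label{array}
Let $\Upsilon_1,\Upsilon_2,\dots$ be i.i.d. Let $Q(i,j)=q_{j-i}(\Upsilon_{i+1},\dots,\Upsilon_j)$ for measurable functions $q_n$, with $q_0=0$. Suppose that $\EE[Q(0,1)^2]<\infty$ and that, for a constant $K$,
\[
|Q(i,k)-Q(i,j)-Q(j,k)|\le K\qquad\text{a.s., for all }i\le j\le k .
\]
Then the limits $\mu:=\lim_n\EE[Q(0,n)]/n$ and $\sigma_*^2:=\lim_k2^{-k}\Var Q(0,2^k)$ exist and are finite. The process $(Q(0,\lfloor Nt\rfloor)-\mu Nt)/\sqrt N$ converges in law to $\sigma_*$ times a standard Brownian motion.
\end{theorem}

\begin{proof}
The sequence $\EE[Q(0,n)]+K$ is subadditive and $\EE[Q(0,n)]-K$ is superadditive. So $\mu$ exists and $|\EE[Q(0,n)]-n\mu|\le K$. After subtracting expectations and doubling $K$, we may assume that all $Q(i,j)$ are centered.

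For $I=[i,j]$ write $Q(I):=Q(i,j)$. A dyadic interval is one of the form $[j2^l,(j+1)2^l]$ with integers $j,l\ge0$. If $I$ is dyadic with halves $I'$ and $I''$, put $\Delta_I:=Q(I)-Q(I')-Q(I'')$. For intervals of a given length these variables are i.i.d., centered and bounded by $K$. Let $\sigma_m:=\|Q(0,m)\|_2/\sqrt m$. The triangle inequality gives $|\sigma_{2m}-\sigma_m|\le K/\sqrt{2m}$, so $\sigma_{2^k}$ converges to a finite limit $\sigma_*$.

Fix $m=2^k$ and let
\[
S^m_n:=\sum_{j=1}^{\lfloor n/m\rfloor}Q\big((j-1)m,jm\big).
\]
If $n$ is a positive multiple of $m$, then $[0,n]$ is the union of at most $1+\log_2n$ maximal dyadic intervals. Halving each of them down to length $m$ yields
\[
\Big|Q(0,n)-S^m_n-\sum_{l>k}\ \sum_{I\subset[0,n],\ |I|=2^l}\Delta_I\Big|\le K\log_2n ,
\]
where the inner sum runs over dyadic intervals. By Doob's inequality, the maximum over $n\le N$ of the absolute value of the inner sum has $L^2$ norm at most $2K\sqrt{N/2^l}$. Summing over $l>k$, we get
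\[
\Big\|\max_{n\le N,\ m\mid n}|Q(0,n)-S^m_n|\Big\|_2\le5K\sqrt{N/m}+K\log_2N .
\]
Replacing $n\le N$ by $m\lfloor n/m\rfloor$ changes $Q(0,n)$ by at most $m(K+\max_{i\le N}|Q(i-1,i)|)$, which is $o(\sqrt N)$ in probability. Hence, for every $\eps>0$,
\[
\lim_{k\to\infty}\limsup_{N\to\infty}\PP\Big(\max_{n\le N}|Q(0,n)-S^{2^k}_n|>\eps\sqrt N\Big)=0 .
\]
For fixed $m$, Donsker's theorem shows that $S^m_{\lfloor Nt\rfloor}/\sqrt N$ converges in law to $\sigma_m$ times a standard Brownian motion. Since $\sigma_{2^k}\to\sigma_*$, the conclusion follows from \cite[Theorem 3.2]{B}.
\end{proof}

\end{document}
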